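\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\pnu}{\partial_\nu}
\newcommand{\ptau}{\partial_\tau}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dv}{\operatorname{div}}

\title[Serrin's Problem with Surface Energy]{Serrin's Problem with Surface Energy: A Two-Point Maximum Principle and Planar Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Om\subset\R^2$ be a bounded simply connected domain, and let $u$ be a positive function such that the pair $(\Om,u)$ is critical for
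\[
\int_\Om\Bigl(\frac1p|\nabla u|^p-F(u)+\Lambda\Bigr)dx+\int_{\partial\Om}\Theta(u)\,d\sigma .
\]
This is an overdetermined problem of Serrin type in which the Dirichlet trace is not prescribed, but is coupled to the curvature of $\partial\Om$. We prove that $\Om$ is a disk and $u$ is radial whenever $F'$ and $\Theta$ are positive and, for some $q\in[1,p]$, the function $F(t^{1/q})$ is concave and $\Theta(t^{1/q})$ is convex. An explicit example shows that the convexity of the boundary law cannot be dropped. There is no assumption on the curvature of $\partial\Om$ or on the multiplier $\Lambda$.

It follows that, for every $\beta>0$, the disk is the only simply connected Lipschitz domain that is stationary for the first Robin eigenvalue
\[
\min_{v\ne0}\frac{\int_\Om|\nabla v|^2\,dx+\beta\int_{\partial\Om}v^2\,d\sigma}{\int_\Om v^2\,dx}
\]
at fixed area or at fixed perimeter. On $C^2$ domains the same holds for the first Robin eigenvalue and the Robin torsion of the $p$-Laplacian, $1<p<\infty$. We also prove that the disk is the only smooth simply connected stationary shape in Buttazzo's optimal insulation problem, for every amount of insulating material.

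The proof couples an Airy stress function, a tool used by Li and Yang for the Robin torsion problem, with the action of the radial solutions. The result is a function of two points that obeys a maximum principle and whose boundary values do not involve the curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Serrin~\cite{Serrin}, the ball is the only bounded $C^2$ domain $\Om\subset\R^n$ in which the system
\begin{equation}\label{eq:Serrin}
\begin{cases}
-\Delta u=f(u),\quad u>0&\text{in }\Om,\\
u=0&\text{on }\partial\Om,\\
\pnu u=\text{const}&\text{on }\partial\Om
\end{cases}
\end{equation}
has a solution. The proof uses moving planes. For $f\equiv1$ there is also Weinberger's $P$-function argument~\cite{Weinberger}, and in that case the result is now known for Lipschitz and rougher domains~\cite{FZ,DZ}. The last condition in \eqref{eq:Serrin} says that $\Om$ is stationary at fixed volume. Thus Serrin's theorem identifies the critical domains of the torsional rigidity and of the first Dirichlet eigenvalue, and not only the optimal ones.

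Much less is known when the Dirichlet trace is allowed to vary. Magnanini, Molinarolo and Poggesi~\cite{MMP} and Li, Xie and Yang~\cite{LXY} studied the \emph{Neumann torsion function}
\begin{equation}\label{eq:NT}
-\Delta u_\Om=1\ \text{ in }\Om,\qquad
\pnu u_\Om=-\frac{|\Om|}{P(\Om)}\ \text{ on }\partial\Om,\qquad
\int_{\partial\Om}u_\Om\,d\sigma=0 .
\end{equation}
It is proved in~\cite{LXY} that a planar convex domain of given area is close to a disk if the trace of $u_\Om$ has small oscillation. One motivation for that work is optimal insulation, where $u_\Om$ is the temperature up to a constant. In the corresponding shape problem, and in every problem with a Robin condition, stationarity does not say that the trace is constant or nearly constant. It says that the trace satisfies a differential equation involving the curvature. The present paper proves the analogue of Serrin's theorem for problems of this kind in simply connected planar domains.

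Let $1<p<\infty$, let $F$ be a primitive of $f$, and consider
\[
J(\Om,u):=\int_\Om\Bigl(\frac1p|\nabla u|^p-F(u)+\Lambda\Bigr)dx+\int_{\partial\Om}\Theta(u)\,d\sigma,
\qquad\Om\subset\R^2,
\]
where $\Lambda\in\R$ is the multiplier of the area constraint. We write $\nu$ for the exterior unit normal, $\tau$ for the positively oriented unit tangent, and $\kappa$ for the curvature, so that $\ptau\nu=\kappa\tau$. Smooth critical pairs of $J$ solve
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta_pu=f(u)&\text{in }\Om,\\
|\nabla u|^{p-2}\pnu u+\Theta'(u)=0&\text{on }\partial\Om,\\
\Theta(u)\kappa+\frac1p|\nabla u|^p-|\nabla u|^{p-2}(\pnu u)^2-F(u)+\Lambda=0&\text{on }\partial\Om .
\end{cases}
\end{equation}
For $p=2$ and $\Theta(t)=\beta t^2/2$ the second line is the Robin condition, and \eqref{eq:Serrin} is the formal limit as $\beta\to\infty$. The method of moving planes is not available for \eqref{eq:system}. The boundary condition does not order $u$ and its reflection, and the last line contains the tangential derivative of $u$.

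On a Lipschitz domain we use the weak form of \eqref{eq:system}. Define the stress tensor
\begin{equation}\label{eq:T}
T:=\Bigl(\frac1p|\nabla u|^p-F(u)+\Lambda\Bigr)I-|\nabla u|^{p-2}\nabla u\otimes\nabla u .
\end{equation}
We call $u$ a \emph{weak solution} of \eqref{eq:system} if
\begin{gather}
\int_\Om|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx+\int_{\partial\Om}\Theta'(u)\varphi\,d\sigma=\int_\Om f(u)\varphi\,dx,\label{eq:outer}\\
\int_\Om T:DX\,dx+\int_{\partial\Om}\Theta(u)\,\tau\cdot DX\tau\,d\sigma=0\label{eq:inner}
\end{gather}
for all $\varphi\in C_c^\infty(\R^2)$ and $X\in C_c^\infty(\R^2;\R^2)$. The left-hand side of \eqref{eq:inner} is the derivative of $J$ when $\Om$ and $u$ are transported by $\mathrm{Id}+\eps X$. Classical solutions are weak solutions; see Remark~\ref{rem:classical}. Throughout the paper,
\begin{equation}\label{eq:positive}
f\in C^1(0,\infty),\qquad\Theta\in C^2(0,\infty),\qquad f>0,\qquad\Theta>0 .
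\end{equation}

We begin with a negative result. Unlike Serrin's theorem, rigidity for \eqref{eq:system} needs a structural assumption.

\begin{theorem}\label{thm:example}
Let $p=2$ and $f\equiv1$. There exist a smooth positive function $\Theta$ and a smooth strictly convex domain $\Om\subset\R^2$, not a disk, for which \eqref{eq:system} has a solution $u\in C^\infty(\overline\Om)$ with $u>0$ in $\overline\Om$.
\end{theorem}

The assumption we make is a condition of the type introduced by Brezis--Oswald and D\'iaz--Sa\'a~\cite{BO,DS}: for some $q\in[1,p]$,
\begin{equation}\label{eq:C}
t\mapsto\frac{f(t)}{t^{q-1}}\ \text{ is nonincreasing}
\qquad\text{and}\qquad
t\mapsto\frac{\Theta'(t)}{t^{q-1}}\ \text{ is nondecreasing}.
\end{equation}
It covers torsion and eigenvalue problems with the Robin law. It also covers torsion with any convex boundary law, such as constant flux or radiation. Our main result is the following.

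\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $\Lambda\in\R$, and assume \eqref{eq:positive} and \eqref{eq:C}. Let $\Om\subset\R^2$ be a bounded simply connected Lipschitz domain, and let $u\in C^1(\overline\Om)$ be a weak solution of \eqref{eq:system} with $u>0$ in $\overline\Om$. Then $\Om$ is a disk and $u$ is radially decreasing.

If $p=2$, it suffices to assume that $u\in H^1(\Om)$ and $0<\inf u\le\sup u<\infty$.
\end{theorem}

The main difficulty is the term $\ptau u$. It has no a priori bound, and it enters the last line of \eqref{eq:system} with a sign that allows very negative curvature. We remove it by integrating \eqref{eq:inner} twice. This produces an Airy stress function $W$ with
\[
D^2W=\cof T\ \text{ in }\Om,\qquad W=0,\quad\nabla W=-\Theta(u)\nu\ \text{ on }\partial\Om .
\]
Let $2\pi E(r,t)$ be the bulk energy of the radial solution on a disk of radius $r$ with boundary value $t$. We study the two-point function
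\begin{equation}\label{eq:H}
H(x,y):=W(x)+(y-x)\cdot\nabla W(x)+E\bigl(|x-y|,u(x)\bigr).
\end{equation}
Its gradient in $x$ is essentially a quadratic expression in the difference between $\nabla u$ and the gradient of a radial solution centered at $y$. This gives a maximum principle for $H(\cdot,y)$; see Section~\ref{sec:mp}. If $x\in\partial\Om$ and $y=x-r\nu(x)$, then $2\pi H(x,y)$ is the total energy of the disk of radius $r$ with boundary value $u(x)$. At a maximum point of $H$, the first-order conditions force this disk to satisfy the second line of \eqref{eq:system}. By \eqref{eq:C}, the boundary value then \emph{minimizes} the energy of the disk. Hence every boundary point is a maximum point, and rigidity follows in Section~\ref{sec:rigidity}.

We next apply Theorem~\ref{thm:main} to shape functionals. A bounded Lipschitz domain $\Om$ is \emph{stationary for $\mathcal F$ at fixed area} if
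\[
\frac d{d\eps}\Big|_{\eps=0}\mathcal F\bigl((\mathrm{Id}+\eps X)\Om\bigr)=0
\]
for every $X\in C_c^\infty(\R^2;\R^2)$ along which the first variation of the area vanishes. Stationarity at fixed perimeter is defined in the same way. For $\beta>0$ and $1\le q\le p$, set
\[
\lambda_{p,q}(\Om;\beta):=\min_{v\in W^{1,p}(\Om)\setminus\{0\}}
\frac{\int_\Om|\nabla v|^p\,dx+\beta\int_{\partial\Om}|v|^p\,d\sigma}{\bigl(\int_\Om|v|^q\,dx\bigr)^{p/q}} .
\]
The case $q=p$ is the first Robin eigenvalue, and the case $q=1$ is the Robin torsion problem. The ball minimizes $\lambda_{2,2}$ at fixed volume by the theorem of Bossel and Daners~\cite{Bossel,Daners}; see~\cite{BD,BG} for other exponents. Those results do not exclude other critical domains.

\begin{theorem}\label{thm:robin}
Let $\beta>0$, and let $\Om\subset\R^2$ be a bounded simply connected Lipschitz domain. If $\Om$ is stationary for the first Robin eigenvalue $\lambda_{2,2}(\cdot\,;\beta)$, at fixed area or at fixed perimeter, then $\Om$ is a disk.

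The same conclusion holds for $\lambda_{2,q}$ with $1\le q\le2$. If $\partial\Om$ is of class $C^2$, it holds for $\lambda_{p,q}$ with $1<p<\infty$ and $1\le q\le p$.
\end{theorem}

The last application concerns optimal insulation~\cite{Buttazzo,BBN1,BBN2}. For an amount $m>0$ of insulating material, the energy of a uniformly heated body is
\begin{equation}\label{eq:Em}
\mathcal E_m(\Om):=\min_{v\in H^1(\Om)}\Bigl\{\frac12\int_\Om|\nabla v|^2\,dx+\frac1{2m}\Bigl(\int_{\partial\Om}|v|\,d\sigma\Bigr)^2-\int_\Om v\,dx\Bigr\}.
\end{equation}
The ball is stationary~\cite{BBN1} and stable~\cite{DLW}. Huang, Li and Li~\cite{HLL} found the concentration-breaking threshold
\[
m_0(\Om)=\frac{P(\Om)^2}{|\Om|}A(\Om),\qquad A(\Om):=-\min_{\partial\Om}u_\Om ,
\]
where $A$ is the averaged deficit studied in~\cite{LXY}. For $m>m_0(\Om)$ the optimal temperature is $u_\Om$ plus a constant. For $m<m_0(\Om)$ part of the boundary is left uncovered and the temperature vanishes there, so that Theorem~\ref{thm:main} does not apply directly. Rigidity nevertheless holds in both regimes.

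\begin{theorem}\label{thm:insulation}
Let $m>0$, and let $\Om\subset\R^2$ be a bounded simply connected domain that is stationary for $\mathcal E_m$ at fixed area. Assume that $\partial\Om$ is of class $C^{2,\alpha}$, or that $\Om$ is Lipschitz and $m>m_0(\Om)$. Then $\Om$ is a disk.
\end{theorem}

\medskip
\noindent\textbf{Comparison with the Robin torsion problem}

For the first variation of Robin energies we refer to Bandle and Wagner~\cite{BW}. The conjecture that only balls are critical for the Robin torsion is discussed in~\cite[Section~1.1]{BM}. Gavitone and Molinarolo~\cite{GM} proved rigidity for this problem in every dimension, under a lower bound on the principal curvatures and a restriction on the constant in the overdetermined condition. Barbato and Molinarolo~\cite{BM} extended this to the $p$-torsion problem with $p\ge2$. For simply connected planar domains, Theorem~\ref{thm:main} removes both restrictions and allows every $p>1$.

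The closest earlier work is that of Li and Yang~\cite{LY}, who obtained rigidity of stationary domains for the Robin torsion in the plane, using an Airy stress function. Priority for the use of this function in the present context is theirs, and we claim no novelty for the Robin torsion problem of the Laplacian. No result of~\cite{LY} is used below.

The papers~\cite{GM,BM,LY} concern a constant source term, for which the radial solutions are explicit and Weinberger's $P$-function is available. The function \eqref{eq:H} does not depend on this structure. This is what allows us to treat the first eigenvalue, nonlinear sources and general boundary laws by one argument. The field of extremals and the excess function that underlie Sections~\ref{sec:field} and~\ref{sec:mp} are classical in the calculus of variations. Comparison with a family of radial solutions was also used for the Dirichlet problem on topological disks by Mira~\cite{Mira} and by Espinar and Mazet~\cite{EM}, through the Poincar\'e--Hopf theorem.

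\medskip
\noindent\textbf{Relation with stability under Dirichlet perturbations}

A key step in~\cite{LXY} is a maximum principle for Weinberger's function under a constant Neumann condition. At a boundary maximum with nonzero tangential derivative, the normal derivative of that function is a multiple of $\kappa$, so convexity is needed. The corresponding step here is Lemma~\ref{lem:boundary}, in which no curvature appears.

The hypotheses of the two papers are of different kinds. In~\cite{LXY} the oscillation of the trace is small and the conclusion is quantitative. Here the oscillation is arbitrary, the domain is exactly stationary, and the conclusion is rigidity. For example, let $c=|\Om|/P(\Om)$ and $k>A(\Om)$. By Theorem~\ref{thm:main}, a smooth simply connected domain on whose boundary
\[
c\,(u_\Om+k)\,\kappa+\tfrac12(\ptau u_\Om)^2-u_\Om
\]
is constant must be a disk. Our method uses both the dimension and the topology. We make no assertion about domains with holes or about dimensions $n\ge3$.

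\section{Non-rigidity for a non-convex boundary law}

The following explicit construction proves Theorem~\ref{thm:example}.

\begin{proposition}
Let $p=2$, $F(t)=t$ and $\Lambda=0$. Set
\[
u(x)=1-\frac{x_1^2}2,\qquad W(x)=\frac14+\frac{x_1^4}{12}-\frac{|x|^2}2,\qquad
\Om=\{|x_1|<1,\ W>0\}.
\]
Then $\Om$ is smooth, strictly convex and not a disk. Moreover, $u$ solves \eqref{eq:system} for any smooth positive function $\Theta$ satisfying
\[
\Theta(t)^2=\frac12-2(1-t)^2+\frac89(1-t)^3\qquad\text{for }t\in u(\partial\Om),
\]
and such functions exist.
\end{proposition}

\begin{proof}
In the strip $\{|x_1|<1\}$ the matrix $D^2W=\operatorname{diag}(x_1^2-1,-1)$ is negative definite, and $W<0$ on the boundary of the strip. Hence $\Om$ is bounded, smooth and strictly convex, and $\nabla W\ne0$ on $\partial\Om$. The domain is symmetric about the origin, while $|x|^2=\frac12+\frac16x_1^4$ is not constant on $\partial\Om$. So $\Om$ is not a disk.

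Clearly $-\Delta u=1$ and $u>\frac12$ in $\overline\Om$. On $\partial\Om$,
\[
|\nabla W|^2=\Bigl(x_1-\frac{x_1^3}3\Bigr)^2+x_2^2=\frac12-\frac{x_1^4}2+\frac{x_1^6}9=\frac12-2(1-u)^2+\frac89(1-u)^3 .
\]
Thus $\Theta$ can be chosen smooth and positive, and $\nabla W=-\Theta(u)\nu$. Differentiating the formula for $\Theta^2$ gives $\Theta(u)\Theta'(u)=x_1^2-x_1^4/3$. Therefore
\[
\pnu u=-\frac{x_1(x_1-x_1^3/3)}{\Theta(u)}=-\Theta'(u).
\]
Finally,
\[
\Theta(u)\kappa=-\tau\cdot D^2W\tau=1-x_1^2\tau_1^2=1-x_1^2+x_1^2\nu_1^2=u-\frac12|\nabla u|^2+(\pnu u)^2,
\]
which is the last line of \eqref{eq:system}.
\end{proof}

Here $\Theta'(1)=0$, while $\Theta'(t)>0$ for $t$ slightly below $1$. So the second half of \eqref{eq:C} fails for every $q$, although the first half holds.

\section{Stationarity produces a stress function}\label{sec:airy}

In this section we integrate \eqref{eq:inner} and show that weak solutions are classical. For a symmetric matrix $S$ we write
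\[
\cof S=\begin{pmatrix}S_{22}&-S_{12}\\-S_{12}&S_{11}\end{pmatrix}=(\operatorname{tr}S)I-S .
\]

\begin{lemma}\label{lem:airy}
Let $\Om\subset\R^2$ be a bounded simply connected Lipschitz domain. Let $T\in L^\gamma(\Om)$, $\gamma>2$, be a symmetric matrix field, and let $\theta\in C(\partial\Om)$. Assume that
\[
\int_\Om T:DX\,dx+\int_{\partial\Om}\theta\,\tau\cdot DX\tau\,d\sigma=0\qquad\text{for all }X\in C_c^\infty(\R^2;\R^2).
\]
Then there is $W\in W^{2,\gamma}(\Om)\subset C^{1,\alpha}(\overline\Om)$ such that
\begin{equation}\label{eq:W}
D^2W=\cof T\ \text{ in }\Om,\qquad W=0\ \text{ on }\partial\Om,\qquad\nabla W=-\theta\nu\ \text{ a.e.\ on }\partial\Om .
\end{equation}
If moreover $T\in C(\overline\Om)$, $\partial\Om\in C^2$ and $\theta\in C^1(\partial\Om)$, then
\begin{equation}\label{eq:curv}
\theta\kappa+T\nu\cdot\nu=0\qquad\text{on }\partial\Om .
\end{equation}
\end{lemma}

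\begin{proof}
The symmetric matrix-valued measure
\[
\mu=T\chi_\Om\,dx+\theta\,\tau\otimes\tau\,d\sigma
\]
is divergence free in $\R^2$. Equivalently, the rows of $\cof\mu$ are curl free, so $\cof\mu=DV$ for some $V\in BV_{\rm loc}(\R^2;\R^2)$. Since $DV$ is symmetric, $V=\nabla W$ with $W\in W^{1,1}_{\rm loc}(\R^2)$.

The set $\R^2\setminus\overline\Om$ is connected, and $D^2W=0$ there. After subtracting an affine function, we may assume that $W=0$ outside $\overline\Om$. In $\Om$ we have $D^2W=\cof T$, so $W|_\Om\in W^{2,\gamma}(\Om)$. Its trace vanishes because $W\in W^{1,1}_{\rm loc}(\R^2)$. The part of $DV$ carried by $\partial\Om$ is $-\nabla(W|_\Om)\otimes\nu\,d\sigma$, and the corresponding part of $\cof\mu$ is $\theta\,\nu\otimes\nu\,d\sigma$. This proves \eqref{eq:W}.

Under the additional assumptions, $W\in C^2(\overline\Om)$. Differentiating $\nabla W=-\theta\nu$ along the boundary, we obtain $-\theta\kappa=\tau\cdot D^2W\tau=T\nu\cdot\nu$.
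\end{proof}

The next lemma is a special case of the $W^{1,\gamma}$ theory for the Neumann problem. In planar Lipschitz domains this theory holds for $\frac43-\eps<\gamma<4+\eps$; see Geng~\cite{Geng}.

\begin{lemma}\label{lem:Geng}
Let $\Om\subset\R^2$ be a bounded Lipschitz domain, and let $u\in H^1(\Om)$ be a weak solution of $-\Delta u=g_0$ in $\Om$, $\pnu u=g_1$ on $\partial\Om$. If $g_0$ and $g_1$ belong to $L^k$ for all $k<\infty$, then $u\in W^{1,\gamma}(\Om)$ for some $\gamma>4$. In particular, $u$ is H\"older continuous in $\overline\Om$.
\end{lemma}

\begin{proposition}\label{prop:regular}
Under either set of assumptions in Theorem~\ref{thm:main}, the boundary $\partial\Om$ is of class $C^2$, $u\in C^1(\overline\Om)$, and the boundary conditions in \eqref{eq:system} hold pointwise. There is $W\in C^2(\overline\Om)$ satisfying \eqref{eq:W} with $\theta=\Theta(u)$. Furthermore,
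\begin{equation}\label{eq:Lambda}
\Lambda<\sup F .
\end{equation}
\end{proposition}

\begin{proof}
First let $p=2$, and let $u\in H^1(\Om)$ be bounded above and below by positive constants. By Lemma~\ref{lem:Geng}, $u$ is H\"older continuous and $T\in L^\gamma(\Om)$ for some $\gamma>2$. Lemma~\ref{lem:airy} gives
\begin{equation}\label{eq:normal}
\nu=-\frac{\nabla W}{\Theta(u)}\qquad\text{a.e.\ on }\partial\Om .
\end{equation}
The right-hand side is H\"older continuous, so $\partial\Om\in C^{1,\alpha}$. The Neumann datum $-\Theta'(u)$ is H\"older continuous as well. By the $C^{1,\alpha}$ regularity for conormal problems in $C^{1,\alpha}$ domains~\cite[Theorem~2]{Lieberman}, we get $u\in C^1(\overline\Om)$.

Now let $p>1$ and $u\in C^1(\overline\Om)$. Then $T\in C(\overline\Om)$, so $W\in C^2(\overline\Om)$. Formula \eqref{eq:normal} shows first that $\partial\Om\in C^1$, and then that $\partial\Om\in C^2$. The second line of \eqref{eq:system} follows from \eqref{eq:outer}, and the third is \eqref{eq:curv}.

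Since $W=0$ and $\pnu W<0$ on $\partial\Om$, the function $W$ has an interior maximum point $x_1$. There $\cof T\le0$, and hence $T\le0$. One eigenvalue of $T$ is $\frac1p|\nabla u|^p-F(u)+\Lambda$. Thus $\Lambda\le F(u(x_1))$, and \eqref{eq:Lambda} follows because $F$ is strictly increasing.
\end{proof}

\begin{remark}\label{rem:classical}
Conversely, let $\partial\Om\in C^2$, and let $u\in C^1(\overline\Om)$ be positive and solve \eqref{eq:system}, the equation being understood in distributions. Then $u$ minimizes the convex functional $v\mapsto\int_\Om(\frac1p|\nabla v|^p-f(u)v)\,dx$ with its own boundary values. Comparing with $u\circ(\mathrm{Id}+\eps X)^{-1}$ for $X\in C_c^\infty(\Om;\R^2)$ gives $\dv T=0$. The two boundary conditions say that
\[
T\nu=\Theta'(u)\,\ptau u\,\tau-\Theta(u)\kappa\nu=\ptau\bigl(\Theta(u)\tau\bigr).
\]
Integration by parts now gives \eqref{eq:inner}.
\end{remark}

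\section{The field of radial solutions}\label{sec:field}

This section uses only the assumptions on $f$ in \eqref{eq:positive} and \eqref{eq:C}. They imply
\begin{equation}\label{eq:fprime}
tf'(t)\le(q-1)f(t)\le(p-1)f(t).
\end{equation}

For $s>0$, let $U=U(\rho,s)$ be the radial solution of $-\Delta_pU=f(U)$ with central value $s$. Writing primes for derivatives in $\rho$, it is determined by
\begin{equation}\label{eq:ode}
U'=-b,\qquad b:=(N/\rho)^{\frac1{p-1}},\qquad N'=\rho f(U),\qquad U(0)=s,\qquad N(0)=0 .
\end{equation}
Near $\rho=0$ this is the fixed-point problem
\[
U(\rho)=s-\int_0^\rho\zeta^{\frac1{p-1}}\Bigl(\int_0^1\vartheta f\bigl(U(\vartheta\zeta)\bigr)\,d\vartheta\Bigr)^{\frac1{p-1}}d\zeta .
\]
Since $f$ is positive and $C^1$, the right-hand side is a $C^1$ contraction near the constant $s$ in $C([0,\rho_0])$, for small $\rho_0$. So the solution exists, is unique, and is $C^1$ in $s$. For $\rho>0$ the system \eqref{eq:ode} is regular, because $N>0$.

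Let $[0,Z(s))$ be the maximal interval on which $U$ is positive. Then
\begin{equation}\label{eq:tozero}
U(\rho,s)\to0\qquad\text{as }\rho\uparrow Z(s).
\end{equation}
Indeed, suppose that the limit is positive. If $Z(s)<\infty$, the solution can be continued. If $Z(s)=\infty$, then $N\ge c\rho^2$ and $U'\to-\infty$. Both are impossible. We set
\[
r_*:=\sup_{s>0}Z(s)\in(0,\infty].
\]

\begin{lemma}\label{lem:field}
For every $(r,t)\in(0,r_*)\times(0,\infty)$ there is exactly one $s=s(r,t)$ with $Z(s)>r$ and $U(r,s)=t$. The slope
\[
a(r,t):=b\bigl(r,s(r,t)\bigr)
\]
is a positive $C^1$ function with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $t\mapsto a(r,t)^{p-1}/t^{q-1}$ is nonincreasing.
\item One has $r\,\partial_t\bigl(F(t)+\frac{p-1}pa^p\bigr)>a^{p-1}$.
\item If $r_*<\infty$, then $a(r,t)\to\infty$ as $r\uparrow r_*$, locally uniformly in $t$.
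\end{enumerate}
\end{lemma}

\begin{proof}
Let a dot denote the derivative in $s$. Then
\begin{equation}\label{eq:lin}
\dot U'=-\frac{b\dot N}{(p-1)N},\qquad\dot N'=\rho f'(U)\dot U,\qquad\dot U(0)=1,\qquad\dot N(0)=0 .
\end{equation}
For $k\in\{p,q\}$ put $\omega_k:=(k-1)N\dot U-\dot NU$. We have $\omega_k(0)=0$ and
\begin{equation}\label{eq:wronskian}
\omega_k'=\rho\dot U\bigl((k-1)f(U)-Uf'(U)\bigr)+\frac{p-k}{p-1}\,b\dot N .
\end{equation}
As long as $\dot U>0$, it follows from \eqref{eq:fprime} that $\omega_p\ge0$, and hence
\[
\Bigl(\frac{\dot U}U\Bigr)'=\frac{b\,\omega_p}{(p-1)NU^2}\ge0 .
\]
Consequently,
\begin{equation}\label{eq:Udot}
\dot U\ge\frac Us>0\qquad\text{on }[0,Z(s)).
\end{equation}

If $Z(s_1)>r$, then \eqref{eq:Udot} keeps $U(\cdot,s)$ above $U(r,s_1)>0$ on $[0,r]$ as $s$ increases from $s_1$. By \eqref{eq:tozero} and continuous dependence, $Z(s)>r$ for all $s\ge s_1$. Thus, for $r<r_*$, the set $\{s:Z(s)>r\}$ is an interval $(s_r,\infty)$.

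On this interval $U(r,\cdot)$ is increasing. It tends to infinity as $s\to\infty$, since $U(r,s)/s$ is nondecreasing by \eqref{eq:Udot}. It tends to zero as $s\downarrow s_r$. If $s_r=0$, this follows from $U\le s$. If $s_r>0$, it follows from \eqref{eq:tozero} and the inequality $U(r,s)\le U(\rho,s)$ for $\rho<Z(s_r)\le r$. Hence $s(r,t)$ is well defined. It is $C^1$ by the implicit function theorem, and
\begin{equation}\label{eq:Nt}
\partial_t\bigl(ra^{p-1}\bigr)=\dot N/\dot U .
\end{equation}

To prove (i), note that $\dot N>0$ wherever $\omega_q<0$. At such points $\omega_q'\ge0$ by \eqref{eq:wronskian}. Since $\omega_q(0)=0$, we conclude that $\omega_q\ge0$ everywhere. By \eqref{eq:Nt},
\[
\partial_t\frac{ra^{p-1}}{t^{q-1}}=-\frac{\omega_q}{t^q\dot U}\le0 .
\]

For (ii), let $\omega:=(\rho f(U)-N/\rho)\dot U+b\dot N$, which tends to zero as $\rho\to0$. From \eqref{eq:ode},
\[
\Bigl(\rho f(U)-\frac N\rho\Bigr)'=\frac N{\rho^2}-\rho bf'(U),\qquad
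b'=\frac b{(p-1)N}\Bigl(\rho f(U)-\frac N\rho\Bigr).
\]
Together with \eqref{eq:lin}, these identities give $\omega'=N\dot U/\rho^2>0$. Therefore
\[
r\,\partial_t\Bigl(F+\frac{p-1}pa^p\Bigr)-a^{p-1}=rf(t)+a\frac{\dot N}{\dot U}-\frac Nr=\frac\omega{\dot U}>0 .
\]

Finally, let $r_*<\infty$ and let $t$ range over a compact subset of $(0,\infty)$. Fix $\bar s>0$. Since $Z(\bar s)\le r_*$, property \eqref{eq:tozero} gives $s(r,t)>\bar s$ for $r$ near $r_*$. Thus $s=s(r,t)\to\infty$ uniformly, and so $U(r_*/2,s)\to\infty$. As $N$ is increasing in $\rho$,
\[
U(r_*/2,s)-t=\int_{r_*/2}^rb\,d\rho\le\frac{r_*}2\Bigl(\frac{2r\,a(r,t)^{p-1}}{r_*}\Bigr)^{\frac1{p-1}} .
\]
This proves (iii).
\end{proof}

We now define the action
\[
E(r,t):=\int_0^r\Bigl(\frac1p|U'|^p-F(U)+\Lambda\Bigr)\rho\,d\rho,\qquad U=U\bigl(\cdot,s(r,t)\bigr),
\]
for $0<r<r_*$. We set $E(0,t):=0$, and $E(r,t):=-\infty$ for $r\ge r_*$.

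\begin{lemma}\label{lem:action}
For $0<r<r_*$,
\begin{equation}\label{eq:HJ}
E_t=-ra^{p-1},\qquad E_r=r\Bigl(\Lambda-F(t)-\frac{p-1}pa^p\Bigr).
\end{equation}
Locally uniformly in $t>0$,
\begin{equation}\label{eq:small}
E(r,t)=\frac{r^2}2\bigl(\Lambda-F(t)\bigr)+o(r^2)\qquad\text{as }r\to0 .
\end{equation}
If $r_*<\infty$ or $\Lambda<\sup F$, then for every constant $K$, again locally uniformly in $t$,
\begin{equation}\label{eq:coercive}
E(r,t)+Kr\to-\infty\qquad\text{as }r\uparrow r_* .
\end{equation}
In particular, $E$ is always continuous from $[0,\infty)\times(0,\infty)$ to $[-\infty,\infty)$.
\end{lemma}

\begin{proof}
The derivative in $s$ of the integral defining $E$ is
\[
-\int_0^r\bigl(N\dot U'+N'\dot U\bigr)\,d\rho=-N\dot U .
\]
This gives the first formula in \eqref{eq:HJ}. Differentiating $E(r,U(r,s))$ in $r$ gives $E_r-aE_t=r(\frac1pa^p-F+\Lambda)$, and hence the second formula. As $r\to0$ we have $s(r,t)\to t$ and $a(r,t)\to0$ locally uniformly, so \eqref{eq:small} holds. We also see from \eqref{eq:HJ} that
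\begin{equation}\label{eq:upper}
E(r,t)\le\frac{r^2}2\bigl(\Lambda-F(t)\bigr).
\end{equation}

Let $t\in[t_1,t_2]\subset(0,\infty)$. If $r_*<\infty$, then
\[
E(r,t)\le E(r,t_1/2)-r\int_{t_1/2}^{t_1}a(r,\zeta)^{p-1}\,d\zeta ,
\]
and \eqref{eq:coercive} follows from \eqref{eq:upper} and Lemma~\ref{lem:field}(iii).

If $r_*=\infty$, choose $\bar t$ with $F(\bar t)>\Lambda$. Let $v$ be the affine function on $[r-1,r]$ with $v(r-1)=\bar t$ and $v(r)=t$. By \eqref{eq:HJ} and Young's inequality,
\[
\frac d{d\rho}E\bigl(\rho,v(\rho)\bigr)\le\rho\Bigl(\Lambda-F(v)+\frac1p|v'|^p\Bigr)\le Cr .
\]
Hence $E(r,t)\le\frac12(r-1)^2(\Lambda-F(\bar t))+Cr$, which proves \eqref{eq:coercive}.
\end{proof}

\begin{remark}\label{rem:explicit}
Let $p=2$. For $F(t)=t$ one has
\[
r_*=\infty,\qquad a=\frac r2,\qquad E=\frac{r^2}2(\Lambda-t)-\frac{r^4}{32}.
\]
For the eigenvalue problem $F(t)=k^2t^2/2$, one has, in terms of Bessel functions,
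\[
r_*=\frac{j_{0,1}}k,\qquad a=kt\,\frac{J_1(kr)}{J_0(kr)},\qquad E=\frac\Lambda2r^2-\frac12\,r\,t\,a .
\]
\end{remark}

\section{A two-point maximum principle}\label{sec:mp}

Throughout this section, $\Om\subset\R^2$ is a bounded $C^1$ domain and $f$ is as in Section~\ref{sec:field}. We assume that $u\in C^1(\overline\Om)$ is positive in $\overline\Om$ and solves $-\Delta_pu=f(u)$ weakly in $\Om$, and that $W\in C^2(\overline\Om)$ satisfies $D^2W=\cof T$. No boundary condition is imposed.

The function $H$ in \eqref{eq:H} is continuous from $\overline\Om\times\R^2$ to $[-\infty,\infty)$. For fixed $y$ we write $H_y=H(\cdot,y)$. When $0<|x-y|<r_*$, we use the notation
\[
r=|x-y|,\qquad e=\frac{y-x}r,\qquad a=a(r,u(x)),\qquad\xi=\nabla u(x).
\]
Subscripts $1$ and $2$ refer to components in the orthonormal frame $(e,e^\perp)$. Note that $ae$ is the gradient at $x$ of the radial solution centered at $y$ that takes the value $u(x)$ at $x$.

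The next identity is the basis of the argument.

\begin{lemma}\label{lem:gradient}
For $0<r<r_*$ one has $\nabla H_y=r(\Xi_1e+\Xi_2e^\perp)$, where
\begin{equation}\label{eq:Xi}
\Xi_1=\frac1p|\xi|^p+\frac{p-1}pa^p-a^{p-1}\xi_1-|\xi|^{p-2}\xi_2^2,\qquad
\Xi_2=\bigl(|\xi|^{p-2}\xi_1-a^{p-1}\bigr)\xi_2 .
\end{equation}
Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $\Xi_2=0$ and $\Xi_1\le0$, then $|\xi|^{p-2}\xi_1=a^{p-1}$;
\item $\Xi_1=\Xi_2=0$ if and only if $\xi=ae$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:H} gives
\[
\nabla H_y=r\,D^2We-E_re+E_t\xi .
\]
By \eqref{eq:T},
\[
D^2We=\Bigl(\frac1p|\xi|^p-F(u)+\Lambda-|\xi|^{p-2}\xi_2^2\Bigr)e+|\xi|^{p-2}\xi_1\xi_2\,e^\perp .
\]
We insert \eqref{eq:HJ}. The terms $\Lambda-F(u)$ cancel, and \eqref{eq:Xi} follows.

Suppose that $\Xi_2=0$. If $\xi_2=0$, Young's inequality gives $\Xi_1\ge0$, with equality only for $\xi_1=a$. If $\xi_2\ne0$, then $|\xi|^{p-2}\xi_1=a^{p-1}$. In this case $|\xi|>a$ and
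\[
\Xi_1=\frac{p-1}p\bigl(a^p-|\xi|^p\bigr)<0 .
\]
Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:strong}
Let $x_1\in\Om$ and $0<|x_1-y|<r_*$. If $H_y$ has a local maximum or a local minimum at $x_1$, then $H_y$ is constant near $x_1$.
\end{lemma}

\begin{proof}
Put $Q(x,t):=a(|x-y|,t)\,e(x)$ and
\[
w(x):=\nabla u(x)-Q\bigl(x,u(x)\bigr).
\]
By Lemma~\ref{lem:gradient}(ii), $w(x_1)=0$. In particular $\nabla u(x_1)\ne0$. Hence the equation is uniformly elliptic near $x_1$, and $u\in C^2$ there. It follows that $w\in C^1$ and $H_y\in C^2$ near $x_1$. We work in a small ball about $x_1$, and all error terms below are uniform in this ball.

Fix a point $\bar x$ of the ball, and use Cartesian coordinates along $e(\bar x)$ and $e^\perp(\bar x)$. Let $V$ be the radial solution centered at $y$ with $V(\bar x)=u(\bar x)$. Since $\nabla V=Q(\cdot,V)$, we have $D^2V=D_xQ+Q_t\otimes Q$. Thus, at $\bar x$,
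\begin{equation}\label{eq:Dw}
Dw=S-Q_t\otimes w=S+O(|w|),\qquad S:=D^2u-D^2V ,
\end{equation}
where $S$ is symmetric and bounded. Let
\[
\mathcal A(\xi):=|\xi|^{p-2}I+(p-2)|\xi|^{p-4}\xi\otimes\xi .
\]
The equations for $u$ and $V$ give $\mathcal A(ae+w):D^2u=-f(u)=\mathcal A(ae):D^2V$ at $\bar x$. Hence $\mathcal A(ae):S=O(|w|)$, that is,
\begin{equation}\label{eq:traceS}
(p-1)S_{11}+S_{22}=O(|w|).
\end{equation}

Next we substitute $\xi=ae+w$ in \eqref{eq:Xi}. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\Xi_1=\frac{a^{p-2}}2\bigl((p-1)w_1^2-w_2^2\bigr)+R_1,\qquad
\Xi_2=(p-1)a^{p-2}w_1w_2+R_2 ,
\end{equation}
where $R_1,R_2$ are smooth functions of $(a,w_1,w_2)$ that vanish to third order at $w=0$. The quadratic part vanishes only at $w=0$. So, after shrinking the ball,
\begin{equation}\label{eq:lower}
|\nabla H_y|\ge c|w|^2 .
\end{equation}

We now differentiate $\nabla H_y$ at $\bar x$. Derivatives that fall on $r$, $a$, the frame, or the remainders contribute $O(|w|^2)$. By \eqref{eq:Dw} and \eqref{eq:taylor},
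\begin{align*}
\partial_{11}H_y&=ra^{p-2}\bigl((p-1)w_1S_{11}-w_2S_{12}\bigr)+O(|w|^2),\\
\partial_{22}H_y&=(p-1)ra^{p-2}\bigl(w_2S_{12}+w_1S_{22}\bigr)+O(|w|^2).
\end{align*}
In the combination $(p-1)\partial_{11}H_y+\partial_{22}H_y$ the terms with $S_{12}$ cancel. The remaining terms are $O(|w|^2)$ by \eqref{eq:traceS}. In view of \eqref{eq:lower}, we obtain
\[
\bigl|\bigl(I+(p-2)e\otimes e\bigr):D^2H_y\bigr|\le C|\nabla H_y|
\]
throughout the ball. Thus $H_y$ solves a uniformly elliptic equation with bounded drift and no zero-order term. The strong maximum principle~\cite[Theorem~3.5]{GT} completes the proof.
\end{proof}

\begin{proposition}\label{prop:mp}
For every $y\in\R^2$,
\[
\max_{\overline\Om}H_y=\max_{\partial\Om}H_y .
\]
If $|x-y|<r_*$ for all $x\in\overline\Om$, then also $\min_{\overline\Om}H_y=\min_{\partial\Om}H_y$.
\end{proposition}

\begin{proof}
Since $f>0$, the gradient of $u$ does not vanish on any open set. By the continuity of $H$, it is therefore enough to consider points $y$ such that either $y\notin\overline\Om$, or $y\in\Om$ and $\xi:=\nabla u(y)\ne0$.

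In the second case, Taylor's formula and \eqref{eq:small} give, for unit vectors $e$ and $r\to0$,
\begin{align*}
H_y(y-re)-H_y(y)&=\frac{r^2}2\bigl(\Lambda-F(u(y))-e\cdot D^2W(y)e\bigr)+o(r^2)\\
&=\frac{r^2}2|\xi|^{p-2}\Bigl((\xi\cdot e^\perp)^2-\frac1p|\xi|^2\Bigr)+o(r^2).
\end{align*}
The leading term takes both signs, because $p>1$. So $H_y$ has no local extremum at $y$.

Suppose now that $H_y$ attains a finite maximum or minimum at some point of $\Om$. By Lemma~\ref{lem:strong}, the set of points of $\Om$ where this value is attained is open. It is also relatively closed. Hence $H_y$ is constant, and the same value is attained on $\partial\Om$.
\end{proof}

The last lemma of this section extracts a flux condition from a boundary maximum. It involves neither the curvature nor a bound for $\ptau u$.

\begin{lemma}\label{lem:boundary}
Let $x_0\in\partial\Om$, $0<r_0<r_*$ and $y_0=x_0-r_0\nu(x_0)$. If $H_{y_0}$ attains its maximum over $\overline\Om$ at $x_0$, then
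\[
-|\nabla u|^{p-2}\pnu u\,(x_0)=a\bigl(r_0,u(x_0)\bigr)^{p-1}.
\]
\end{lemma}

\begin{proof}
At $x_0$, the vector $e=-\nu$ is the interior normal and $e^\perp$ is tangent. The tangential derivative of $H_{y_0}$ vanishes there, and its interior normal derivative is nonpositive. That is, $\Xi_2=0$ and $\Xi_1\le0$. The claim follows from Lemma~\ref{lem:gradient}(i).
\end{proof}

\section{Planar rigidity: proof of Theorem \ref{thm:main}}\label{sec:rigidity}

We now combine the boundary values of $W$ with the maximum principle.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:regular}, the results of Section~\ref{sec:mp} apply. Since $\partial\Om$ is connected, $\mathcal I:=u(\partial\Om)$ is a compact interval in $(0,\infty)$. Define
\[
G(r,t):=r\Theta(t)+E(r,t),\qquad M:=\sup\{G(r,t):0\le r<r_*,\ t\in\mathcal I\}.
\]
By \eqref{eq:small} and the positivity of $\Theta$, we have $M>0$. By \eqref{eq:Lambda} and \eqref{eq:coercive}, the supremum is attained at some $(r_0,t_0)\in(0,r_*)\times\mathcal I$.

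For $x\in\partial\Om$, the boundary conditions in \eqref{eq:W} give
\begin{equation}\label{eq:Hboundary}
H(x,y)=\Theta(u(x))\,(x-y)\cdot\nu(x)+E\bigl(|x-y|,u(x)\bigr)\le G\bigl(|x-y|,u(x)\bigr),
\end{equation}
with equality if $y$ lies on the interior normal ray at $x$. Proposition~\ref{prop:mp} then yields
\[
H\le M\qquad\text{in }\overline\Om\times\R^2 .
\]
Choose $x_0\in\partial\Om$ with $u(x_0)=t_0$, and put $y_0=x_0-r_0\nu(x_0)$. Then $H(x_0,y_0)=M$. Lemma~\ref{lem:boundary} and the second line of \eqref{eq:system} show that
\begin{equation}\label{eq:match}
\Theta'(t_0)=a(r_0,t_0)^{p-1}.
\end{equation}

We claim that $\mathcal I=\{t_0\}$. By \eqref{eq:HJ},
\[
G_t(r_0,t)=r_0t^{q-1}\Bigl(\frac{\Theta'(t)}{t^{q-1}}-\frac{a(r_0,t)^{p-1}}{t^{q-1}}\Bigr).
\]
The expression in parentheses is nondecreasing, by \eqref{eq:C} and Lemma~\ref{lem:field}(i). It vanishes at $t_0$ by \eqref{eq:match}. Therefore
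\[
G(r_0,t)\ge G(r_0,t_0)=M\qquad\text{for all }t>0 .
\]
By the definition of $M$, equality holds for every $t\in\mathcal I$. Each such $t$ minimizes $G(r_0,\cdot)$, and $r_0$ maximizes $G(\cdot,t)$. Hence, for all $t\in\mathcal I$,
\begin{equation}\label{eq:critical}
\Theta'(t)=a(r_0,t)^{p-1},\qquad
G_r(r_0,t)=\Theta(t)+r_0\Bigl(\Lambda-F(t)-\frac{p-1}pa(r_0,t)^p\Bigr)=0 .
\end{equation}
The first identity and Lemma~\ref{lem:field}(ii) give $\partial_tG_r(r_0,t)<0$ on $\mathcal I$. This is compatible with the second identity only if $\mathcal I$ is a single point. The claim is proved.

Thus $u=t_0$ on $\partial\Om$. By \eqref{eq:match}, we have $|\nabla u|=|\pnu u|=a(r_0,t_0)$ there. The last line of \eqref{eq:system} and \eqref{eq:critical} now give
\[
\Theta(t_0)\kappa=F(t_0)-\Lambda+\frac{p-1}pa(r_0,t_0)^p=\frac{\Theta(t_0)}{r_0}.
\]
So $\kappa\equiv1/r_0$, and $\Om=B_{r_0}(y_0)$.

Finally, $H_{y_0}=M$ on $\partial\Om$ by \eqref{eq:Hboundary}, and $r_0<r_*$. Both parts of Proposition~\ref{prop:mp} apply, so $H_{y_0}$ is constant. By Lemma~\ref{lem:gradient}(ii), $\nabla u=ae$ in $\Om\setminus\{y_0\}$. Hence $u$ is radial and strictly decreasing.
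\end{proof}

\begin{remark}
Simple connectivity was used to normalize $W$ in Lemma~\ref{lem:airy} and to know that $\partial\Om$ is connected. If $\Om$ has holes, the function $W$ constructed there is affine in each hole, but it need not vanish there. Then \eqref{eq:Hboundary} contains an additional term that we do not control.
\end{remark}

\section{Stationary domains of Robin eigenvalues: proof of Theorem \ref{thm:robin}}

Write $\lambda=\lambda_{p,q}(\Om;\beta)$, and let $u\ge0$ be a minimizer with $\int_\Om u^q\,dx=1$. It is a weak solution of
\begin{equation}\label{eq:robin}
-\Delta_pu=\lambda u^{q-1}\ \text{ in }\Om,\qquad|\nabla u|^{p-2}\pnu u+\beta u^{p-1}=0\ \text{ on }\partial\Om ,
\end{equation}
where $u^{q-1}$ is read as $1$ if $q=1$. We first check the regularity and positivity required in Theorem~\ref{thm:main}. These facts are standard. We include the argument for Lipschitz domains.

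\begin{lemma}\label{lem:positive}
If $\partial\Om\in C^2$, then $u\in C^1(\overline\Om)$ and $u>0$ in $\overline\Om$. If $p=2$ and $\Om$ is Lipschitz, then $0<\inf u\le\sup u<\infty$.
\end{lemma}

\begin{proof}
In the first case, $u$ is bounded by Moser iteration, and it belongs to $C^{1,\alpha}(\overline\Om)$ by~\cite[Theorem~2]{Lieberman}. By the strong maximum principle and the Hopf lemma for the $p$-Laplacian~\cite{Vazquez}, $u>0$ in $\Om$, and $\pnu u<0$ at any boundary zero. Such a zero would contradict \eqref{eq:robin}.

In the second case, $u$ and its trace lie in $L^k$ for all $k<\infty$, so $u$ is bounded by Lemma~\ref{lem:Geng}. It is positive in $\Om$ because it is superharmonic. For $\delta>0$, set
\[
v=-\log(u+\delta),\qquad D_k=\{x\in\Om:v>k\}.
\]
Testing \eqref{eq:robin} with $(v-k)_+/(u+\delta)$ gives
\[
\int_{D_k}|\nabla v|^2\,dx\le\beta\int_{\partial\Om}(v-k)_+\,d\sigma .
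\]
Choose $k_0$, independent of $\delta$, such that $|\{u<e^{-k_0}\}|\le|\Om|/2$. For $k\ge k_0$, the Sobolev--Poincar\'e and trace inequalities in $W^{1,1}(\Om)$ give
\[
\|(v-k)_+\|_{L^2(\Om)}+\|(v-k)_+\|_{L^1(\partial\Om)}\le C\int_{D_k}|\nabla v|\,dx .
\]
These two estimates and the Cauchy--Schwarz inequality imply $\int_{D_k}|\nabla v|\,dx\le C|D_k|$. Therefore
\[
(h-k)^2|D_h|\le C|D_k|^2\qquad\text{for }h>k\ge k_0 .
\]
Stampacchia's iteration lemma~\cite[Chapter~II, Lemma~B.1]{KS} bounds $v$ from above, independently of $\delta$. Letting $\delta\to0$, we get $\inf u>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robin}]
For $X\in C_c^\infty(\R^2;\R^2)$, let $j(\eps)$ be the Rayleigh quotient of $u\circ(\mathrm{Id}+\eps X)^{-1}$ on $(\mathrm{Id}+\eps X)\Om$. A change of variables shows that $j$ is differentiable at $0$, with $j'(0)=p\,\mathcal L(X)$, where
\[
\mathcal L(X):=\int_\Om\Bigl[\Bigl(\frac1p|\nabla u|^p-\frac\lambda qu^q\Bigr)\dv X-|\nabla u|^{p-2}\nabla u\cdot DX\nabla u\Bigr]dx+\frac\beta p\int_{\partial\Om}u^p\,\tau\cdot DX\tau\,d\sigma .
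\]
The function $j(\eps)$ lies above $\lambda_{p,q}((\mathrm{Id}+\eps X)\Om;\beta)$ and touches it at $\eps=0$. Stationarity therefore gives $\mathcal L(X)=0$ for every admissible $X$.

Suppose that the area is fixed. Then the linear functional $\mathcal L$ vanishes on the kernel of $X\mapsto\int_\Om\dv X\,dx$, so it is a multiple of that functional. Thus \eqref{eq:inner} holds for some $\Lambda\in\R$, with
\[
F(t)=\frac\lambda qt^q,\qquad\Theta(t)=\frac\beta pt^p .
\]

Suppose that the perimeter is fixed. In the same way, there is $\ell\in\R$ such that
\[
\mathcal L(X)+\ell\int_{\partial\Om}\tau\cdot DX\tau\,d\sigma=0\qquad\text{for all }X .
\]
Take $X(x)=x$ near $\overline\Om$. Using $\lambda=\int_\Om|\nabla u|^p\,dx+\beta\int_{\partial\Om}u^p\,d\sigma$ and $q\le p$, we find
\[
\ell P(\Om)=\Bigl(1+\frac2q-\frac2p\Bigr)\int_\Om|\nabla u|^p\,dx+\Bigl(\frac2q-\frac1p\Bigr)\beta\int_{\partial\Om}u^p\,d\sigma>0 .
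\]
So \eqref{eq:inner} holds with the same $F$, with $\Lambda=0$, and with the positive law $\Theta(t)=\beta t^p/p+\ell$.

In both cases $f(t)/t^{q-1}=\lambda$ and $\Theta'(t)/t^{q-1}=\beta t^{p-q}$, so \eqref{eq:C} is satisfied. By Lemma~\ref{lem:positive} and Theorem~\ref{thm:main}, $\Om$ is a disk.
\end{proof}

\section{Stationary shapes in optimal insulation: proof of Theorem \ref{thm:insulation}}

Let $u$ be a minimizer in \eqref{eq:Em}. Replacing $u$ by $|u|$, we may assume that $u\ge0$. Put
\[
c:=\frac1m\int_{\partial\Om}u\,d\sigma .
\]
Minimality gives
\[
\Bigl|\int_\Om\nabla u\cdot\nabla\varphi\,dx-\int_\Om\varphi\,dx\Bigr|\le c\int_{\partial\Om}|\varphi|\,d\sigma\qquad\text{for all }\varphi\in H^1(\Om).
\]
Comparison with the multiples of $u$ gives $\int_\Om|\nabla u|^2\,dx+c\int_{\partial\Om}u\,d\sigma=\int_\Om u\,dx$. Hence
\begin{equation}\label{eq:signorini}
-\Delta u=1\ \text{ in }\Om,\qquad|\pnu u|\le c\ \text{ on }\partial\Om,\qquad\pnu u=-c\ \text{ on }\partial\Om\cap\{u>0\}.
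\end{equation}
The choice $\varphi=1$ shows that $c>0$. By Lemma~\ref{lem:Geng}, $u\in W^{1,\gamma}(\Om)$ for some $\gamma>4$.

Now let $\Om$ be stationary at fixed area. We transport $u$ by $\mathrm{Id}+\eps X$, as in the preceding section. The derivative of the boundary term in \eqref{eq:Em} is $c\int_{\partial\Om}u\,\tau\cdot DX\tau\,d\sigma$. Therefore \eqref{eq:inner} holds for some $\Lambda\in\R$, with
\begin{equation}\label{eq:data}
p=2,\qquad F(t)=t,\qquad\Theta(t)=ct .
\end{equation}
The key point is that concentration breaking does not occur on such a domain.

\begin{lemma}\label{lem:nobreaking}
If $\Om$ is simply connected, stationary for $\mathcal E_m$ at fixed area, and of class $C^{2,\alpha}$, then $u>0$ on $\partial\Om$.
\end{lemma}

\begin{proof}
Let $W$ be given by Lemma~\ref{lem:airy} with $\theta=cu$. Then
\[
\Delta W=2(\Lambda-u)\ \text{ in }\Om,\qquad W=0\ \text{ on }\partial\Om .
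\]
Since $u$ is H\"older continuous, Schauder theory gives $W\in C^{2,\alpha'}(\overline\Om)$ for some $\alpha'>0$. Hence the trace $u=-\pnu W/c$ belongs to $C^{1,\alpha'}(\partial\Om)$, and $u\in C^1(\overline\Om)$ by~\cite[Theorem~8.34]{GT}. In particular, \eqref{eq:curv} and \eqref{eq:signorini} hold pointwise.

Suppose that $u$ vanishes at some boundary point. There $\ptau u=0$, so \eqref{eq:curv} and \eqref{eq:signorini} give
\begin{equation}\label{eq:contact}
0\le2\Lambda=(\pnu u)^2\le c^2 .
\end{equation}

We apply Section~\ref{sec:mp} to $u+1$ and $\Lambda+1$, which leaves $T$ and $W$ unchanged. By Remark~\ref{rem:explicit}, we have $a=r/2$, and \eqref{eq:Hboundary} holds with
\[
G(r,t)=tr\Bigl(c-\frac r2\Bigr)+\frac\Lambda2r^2-\frac{r^4}{32}.
\]
Let $(r_0,t_0)$ maximize $G$ over $[0,\infty)\times u(\partial\Om)$. The maximum is positive because $u\not\equiv0$ on $\partial\Om$, and so $r_0>0$.

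We may assume that $t_0>0$. Indeed, if $t_0=0$, then $r_0^2=8\Lambda\le4c^2$ by \eqref{eq:contact}. In that case $G(r_0,\cdot)$ is nondecreasing, and $t_0$ can be replaced by $\max_{\partial\Om}u$.

Choose $x_0\in\partial\Om$ with $u(x_0)=t_0$, and let $y_0=x_0-r_0\nu(x_0)$. By Proposition~\ref{prop:mp}, the function $H_{y_0}$ attains its maximum at $x_0$. Lemma~\ref{lem:boundary} and \eqref{eq:signorini} give $r_0=2c$. Then
\[
0=G_r(2c,t_0)=c\,(2\Lambda-c^2-t_0).
\]
Thus $2\Lambda-c^2=t_0>0$, which contradicts \eqref{eq:contact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:insulation}]
If $\partial\Om\in C^{2,\alpha}$, then $u>0$ on $\partial\Om$ by Lemma~\ref{lem:nobreaking}.

If $\Om$ is Lipschitz and $m>m_0(\Om)$, the function
\[
u=u_\Om+\frac{m|\Om|}{P(\Om)^2}
\]
is positive on $\partial\Om$. It satisfies \eqref{eq:signorini} with $c=|\Om|/P(\Om)=\frac1m\int_{\partial\Om}u\,d\sigma$. Since the functional in \eqref{eq:Em} is convex, this function is a minimizer, and we use it in the argument above.

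In both cases $u$ is continuous and positive in $\overline\Om$, and it is a weak solution of \eqref{eq:system} with the data \eqref{eq:data}. Condition \eqref{eq:C} holds with $q=1$. By Theorem~\ref{thm:main}, $\Om$ is a disk.
\end{proof}

\section*{Declaration of generative AI}

This manuscript, including its proofs, was produced by an AI system.

\end{document}
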